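\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A calibration approach to harmonic graphs with junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the regularity theorems of De Silva and Savin for adhesive harmonic membranes, including the description of the junction of three membranes in any dimension.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{DS}, De Silva and Savin developed a regularity theory for $N$ ordered membranes which stick to each other. It culminates in a description of the two free boundaries of three membranes, including the set where they meet (Theorem \ref{main} below). We give a simpler proof of this theorem and of the results that lead to it.

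The starting point is that the cones which govern the problem are nearest point projections onto convex cones, and that they are calibrated by a linear null Lagrangian. This proves their minimality at once. It also produces a nonnegative excess, whose decay gives the regularity at ordinary free boundary points and at junctions by the same argument.

\subsection{The model}
For $U=(u_1,\dots,u_N)$ with $u_1\ge\dots\ge u_N$ in an open set $\Omega\subset\R^n$, let
$$J_N(U,\Omega)=\int_\Omega\big(|\nabla U|^2+W(U)\big)dx,\qquad W(U)=\sum_{i=1}^{N-1}\chi_{\{u_i>u_{i+1}\}}.$$
A \emph{minimizer} is an ordered $U\in H^1_{loc}$ whose energy cannot be lowered by an ordered, compactly supported perturbation. Its free boundaries are $\Gamma_i=\Omega\cap\p\{u_i>u_{i+1}\}$. The energy splits into the Dirichlet integral of the average of the $u_i$ and the energy of $U$ minus that average. So the average is harmonic, and subtracting it gives a \emph{normalized} minimizer, with values in $X=\{y\in\R^N:\sum y_i=0\}$. A \emph{cone} is a normalized minimizer in $\R^n$ which is homogeneous of degree one.

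The vectors
$$\beta_i=e_i-e_{i+1},\qquad \omega_i=e_1+\dots+e_i-\tfrac iN(1,\dots,1),\qquad 1\le i\le N-1,$$
are dual bases of $X$, and $\omega_i\cdot\omega_j>0$ for all $i,j$. The ordered vectors in $X$ form the convex cone $K$ generated by the $\omega_i$. Given a set $I$ of $d\ge1$ indices, let $F$ be the face of $K$ generated by $\{\omega_i\}_{i\in I}$, let $L$ be its span, and let $\Pi:L\to F$ be the nearest point projection. A \emph{model of rank $d$} is a map
$$V=\Pi\circ\ell,\qquad \ell(x)=Rx+b,\qquad R:\R^n\to L\ \text{ linear},\quad RR^T=\mathrm{id}_L,\quad b\in L.$$
Its \emph{spine} is $\{\ell=0\}$. Up to rigid motions, the models of rank one are
$$U_{0,k}=x_1^+\,\hat\omega_k,\qquad \hat\omega_k:=\omega_k/|\omega_k|.$$
For $N=3$, $K$ is a planar sector of opening $60^\circ$. Write $\nu_\theta=(\cos\theta,\sin\theta)$. The model of rank two with $b=0$, $R^T\omega_1=\sqrt{2/3}\,\nu_{-\pi/6}$ and $R^T\omega_2=\sqrt{2/3}\,\nu_{\pi/6}$ is the cone $V_0$ of \cite{DS}:
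$$u_1=\tfrac1{\sqrt6}\max\{x\cdot\nu_{\pi/6},\,2x\cdot\nu_{-\pi/6},\,0\},\quad u_3(x)=-u_1(x_1,-x_2),\quad u_2=-u_1-u_3.$$
It is an isometry on a sector of $60^\circ$, a projection onto an edge of $K$ on each of the two adjacent sectors of $90^\circ$, and zero on the remaining $120^\circ$.

\subsection{Earlier work}
Theorems \ref{lip}--\ref{main} are due to De Silva and Savin \cite{DS}. They treat cones of rank one by a gap in the Weiss energy and the scalar flatness theorem of Alt and Caffarelli \cite{AC}. They prove the minimality of $V_0$ indirectly, by building a minimizer whose free boundaries are forced to meet. They first improve flatness near $V_0$ assuming it at all scales, and then remove this assumption by a topological argument and a further dimension reduction. None of these steps is needed here. The Lipschitz bound, the non-degeneracy and the classification on the line also receive direct proofs of a few lines.

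From \cite{DS} we keep the linearized system with its planar spectrum, the idea of differentiating it along the spine, and the translation and reflection argument of Lemma \ref{sym}. As there, we use the monotonicity formula of Weiss \cite{W} and the dimension reduction of Federer \cite{F}. Excess decay goes back to De Giorgi and Allard; for a version in a one-phase problem see Wang and Wei \cite{WW}. The use of the first variation to prevent concentration along a spine is inspired by Simon \cite{S}. For $N=2$ our calibration is the familiar inequality $|\nabla u|^2+\chi_{\{u>0\}}\ge2\p_1u$.

Ma \cite{M} recently studied an Alt--Phillips version of the model, and used calibrations for some of its one-dimensional cones. De Philippis, Hirsch and Nahon \cite{DHN} obtain Lipschitz bounds for other Bernoulli problems by controlling averages of the gradient, as we do, through a different mechanism. For triple junctions in related problems see \cite{OV,DSS}.

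\subsection{Main results}
Constants $c,C>0$ depend only on $n$, $N$ and, when it appears, the exponent $\alpha$, unless stated otherwise.

\begin{thm}[Optimal regularity]\label{lip}
A minimizer in $B_1$ satisfies $\|U\|_{C^{0,1}(B_{1/2})}\le C(1+\|U\|_{L^2(B_1)})$.
\end{thm}

\begin{thm}[Blow-ups]\label{blow}
Let $U$ be a normalized minimizer in $B_1$ with $0\in\p\{U\ne0\}$. Then $\max_{\overline B_r}|U|\ge cr$ for $r<1$. Every sequence $r_j\to0$ has a subsequence along which $U(r_jx)/r_j$ converges locally uniformly to a nonzero cone.
\end{thm}

\begin{thm}[Cones]\label{cones}
Every model is a minimizer. Conversely, up to rotations and reflections:

a) for $n=1$, the only nonzero cones are the $U_{0,k}$;

b) for $n=2$ and $N\le3$, the only nonzero cones are the $U_{0,k}$ and, if $N=3$, $V_0$.
\end{thm}

A \emph{block} at $x_0$ is a maximal set of membranes which coincide at $x_0$, with their average subtracted. It is a normalized minimizer near $x_0$ (see Section \ref{s2}). A point $x_0\in\Gamma_i$ belongs to $Reg(\Gamma_i)$ if the block containing $u_i,u_{i+1}$ has a blow-up at $x_0$ of rank one. For $N=3$, it belongs to $Reg(\Gamma_1\cap\Gamma_2)$ if this block has a blow-up of rank two.

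\begin{thm}[Partial regularity]\label{part}
For a minimizer in $B_1$ there is a closed set $\Sigma$ of Hausdorff dimension at most $n-2$ such that each $\Gamma_i\setminus\Sigma$ is an analytic hypersurface, and the junctions $\{(x,u_i(x)):x\in\Gamma_i\setminus\Sigma\}$ are pairwise disjoint. In particular $\Gamma_i\cap\Gamma_{i+1}\subset\Sigma$. Moreover $\cH^{n-1}(\Gamma_i\cap B_{1/2})\le C$.
\end{thm}

Throughout, $\alpha$ is any number in $(0,\alpha_0)$, where $\alpha_0=0.365\ldots$ is defined by
$$\cos\big(\tfrac\pi3(1+\alpha_0)\big)=\tfrac18(\sqrt{17}-3).$$

\begin{thm}[Three membranes]\label{main}
Let $N=3$ and let $U$ be a minimizer in $B_1$. Then
$$\Gamma_1\cup\Gamma_2=Reg(\Gamma_1)\cup Reg(\Gamma_2)\cup Reg(\Gamma_1\cap\Gamma_2)\cup\Sigma',$$
where $\Sigma'$ is closed, has Hausdorff dimension at most $n-3$, and is empty if $n\le2$. The sets $Reg(\Gamma_i)$ are locally analytic hypersurfaces, and $Reg(\Gamma_1\cap\Gamma_2)$ is locally a $C^{1,\alpha}$ submanifold of codimension two. Near this submanifold each $\Gamma_i$ consists of two $C^{1,\alpha}$ hypersurfaces bounded by it, and the four pieces meet at the angles of $V_0$. For $n\ge2$, $\cH^{n-2}(\Gamma_1\cap\Gamma_2\cap B_{1/2})\le C$.
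\end{thm}

\begin{rem}
The $120^\circ$ angle in \cite{DS} is the opening of the set where all three membranes coincide. The disjointness of the free boundaries stated there must be read among membranes in contact, as in Theorem \ref{part}: for $N\ge4$, two distant pairs can have the same free boundary in $\R^n$.
\end{rem}

The last two theorems follow from one flatness result. It concerns models with
\begin{equation}\label{H}
d=1,\qquad\text{or}\qquad d=2\ \text{ and }\ N=3.
\end{equation}

\begin{thm}[Flatness]\label{flat}
Assume \eqref{H}. There are $\eta,r>0$ such that a normalized minimizer with $|U-\Pi(Rx)|\le\eta$ in $B_1$ has the form
$$U=\Pi\circ Y\ \text{ in }B_r,\qquad Y:B_r\to L,\qquad\|\nabla Y-R\|_{C^\alpha(B_r)}\le\tfrac1{10}.$$
\end{thm}

Section \ref{s2} contains Theorems \ref{lip} and \ref{blow}. The calibration and the cones on the line are in Section \ref{s3}. We study the linearized problem in Section \ref{s4} and prove Theorem \ref{flat} in Section \ref{s5}. Planar cones are classified in Section \ref{s6}, and Theorems \ref{part} and \ref{main} are deduced in Section \ref{s7}.

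\section{Lipschitz continuity, non-degeneracy and blow-ups}\label{s2}

\subsection{Preliminaries}
From now on minimizers are normalized. We set
$$g_i=\beta_i\cdot U=u_i-u_{i+1},\qquad s_i=\omega_i\cdot U=u_1+\dots+u_i,\qquad\Omega_i=\{g_i>0\}.$$
Then $s_i\ge0$, and $\sum s_i$ is comparable to $|U|$. The usual characterization of a projection onto a convex cone says that, for $u\in F$ and $y\in L$,
\begin{equation}\label{kkt}
u=\Pi y\iff\text{for all $i\in I$: }\ \omega_i\cdot(u-y)\ge0,\ \text{ with equality if }\beta_i\cdot u>0.
\end{equation}

A group of consecutive membranes which is strictly separated from the others in an open set is a minimizer there. Indeed, replace it by a competitor and sort the $N$ functions. Sorting preserves the Dirichlet integral. The quantity $W+1$ counts distinct values, so it is subadditive over the group and its complement, and it is additive for $U$.

\begin{lem}\label{sub}
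The distribution $\mu_i=\Delta s_i$ is a nonnegative measure. If $B_{2r}(x)\subset\Omega$, then
\begin{equation}\label{mean}
\mu_i(B_r(x))\le Cr^{n-1},\qquad\Big|U(x)-\fint_{B_r(x)}U\Big|\le Cr.
\end{equation}
In particular $U$ is continuous. Moreover $s_i$ is harmonic in $\Omega_i$.
\end{lem}

\begin{proof}
Let $\Pi_K$ be the projection onto $K$, and let $u=\Pi_Ky$. By \eqref{kkt}, $u-y=\sum t_j\beta_j$ with $t_j\ge0$. If $\beta_j\cdot u>0$, then $t_j=0$, and so $\beta_j\cdot y\ge\beta_j\cdot u>0$, because $\beta_j\cdot\beta_l\le0$ for $l\neq j$. (This is the pooling rule of isotonic regression.) Hence, for a test function $\varphi\ge0$ and $t>0$, the competitor $\Pi_K(U-t\varphi\omega_i)$ does not increase $W$. Since $\Pi_K$ is $1$-Lipschitz,
$$\int|\nabla U|^2\le\int|\nabla(U-t\varphi\omega_i)|^2,$$
and $t\to0$ gives $\mu_i\ge0$.

Next let $\varphi$ be a cutoff between $B_r(x)$ and $B_{2r}(x)$. The competitor $U+r\varphi\omega_i$ gives $2r\int\varphi\,d\mu_i\le Cr^n$. The second bound in \eqref{mean} follows from the formula
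$$\fint_{\p B_r(x)}s_i-s_i(x)=c_n\int_0^rt^{1-n}\mu_i(B_t(x))\,dt.$$
Finally, if $\varphi$ is supported in $\Omega_i$, then $U+t\varphi\omega_i$ is ordered and has the same $W$ for small $t$ of either sign.
\end{proof}

\subsection{Lipschitz continuity}
\begin{proof}[Proof of Theorem \ref{lip}]
The harmonic average satisfies the estimate, so we may assume that $U$ is normalized. Fix $x\in B_{1/2}$ and a radial mollifier $\phi_r$ supported in $B_r$. Put
$$A(r)=\nabla(U*\phi_r)(x),\quad 0<r\le\tfrac1{10},\qquad\rho_i=\mathrm{dist}(x,\{g_i=0\}).$$
If $r\ge\rho_i$, then $g_i\ge0$ vanishes at some $y\in\overline B_r(x)$, and by \eqref{mean}
$$|A(r)^T\beta_i|\le\frac Cr\fint_{B_{2r}(y)}g_i\le C.$$
If $r\le\rho_i$, then $s_i$ is harmonic in $B_r(x)$, so $A(r)^T\omega_i=\nabla s_i(x)$ does not depend on $r$.

Suppose that no $\rho_i$ lies in $(r,r')$. The $\beta_i$ with $\rho_i\le r$ and the remaining $\omega_i$ form a basis of $X$, since the two families are orthogonal. Therefore $|A(r)|\le C(1+|A(r')|)$. At most $N$ such steps lead from $\frac1{10}$ to any smaller radius, and $|A(\frac1{10})|\le C\|U\|_{L^2}$. Letting $r\to0$ bounds $\nabla U$, and \eqref{mean} bounds $U$.
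\end{proof}

\begin{lem}[Compactness]\label{comp}
If minimizers $U_k$ converge locally uniformly to $U$, then $U$ is a minimizer, $U_k\to U$ in $H^1_{loc}$, and $\chi_{\Omega_i(U_k)}\to\chi_{\Omega_i(U)}$ in $L^1_{loc}$.
\end{lem}

\begin{proof}
Let $\tilde U$ be ordered and equal to $U$ outside a smooth domain $G\Subset\Omega$. Compare $U_k$ with $\phi\tilde U+(1-\phi)U_k$, where $\phi$ is a cutoff between $G$ and its $\delta$-neighborhood. By Theorem \ref{lip}, the energy in the transition layer is at most $C_{U,G}\,\delta+o(1)$. Thus $\limsup J_N(U_k,G)\le J_N(\tilde U,G)$. Each term of $J_N$ is lower semicontinuous, so $U$ is a minimizer. Taking $\tilde U=U$ shows that each term converges, which gives the stated convergences.
\end{proof}

\subsection{Non-degeneracy and blow-ups}
\begin{lem}\label{nd}
If $B_r(x)\subset\Omega$ and $|U|\le cr$ in $B_r(x)$, with $c$ small, then $U(x)=0$.
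\end{lem}

\begin{proof}
Let $M(r)=r^{-1}\sup_{B_r(x)}|U|$, and rescale to $x=0$, $r=1$. Take a smooth $0\le\phi\le1$ which is $0$ in $B_{1/2}$ and $1$ near $\p B_1$. Since
$$\int|\nabla(\phi U)|^2=\int\phi^2|\nabla U|^2-\phi\Delta\phi\,|U|^2,$$
comparison with $\phi U$ gives $|\{U\ne0\}\cap B_{1/2}|\le CM(1)^2$. The $s_i$ are subharmonic, so $M(\frac14)\le C\int_{B_{1/2}}|U|\le CM(1)^3$. By iteration, $M(4^{-j})\le c$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
The lower bound is Lemma \ref{nd}, applied at points of $\{U\ne0\}$ tending to $0$. By Theorem \ref{lip} and Lemma \ref{comp}, the rescalings subconverge to a nonzero minimizer. The Weiss energy
$$\Phi(r)=r^{-n}J_N(U,B_r)-r^{-n-1}\int_{\p B_r}|U|^2$$
is bounded near $0$. Comparison with the one-homogeneous extension of $U|_{\p B_r}$ gives, for a.e.\ $r$,
$$J_N(U,B_r)\le\frac rn\int_{\p B_r}\big(|\nabla U|^2-|U_\nu|^2+r^{-2}|U|^2+W(U)\big).$$
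Differentiating $\Phi$ we find $\Phi'(r)\ge r^{-n}\int_{\p B_r}|U_\nu-U/r|^2$. The right side is therefore integrable near $0$, and every limit is homogeneous.
\end{proof}

We will use two standard consequences. If a cone vanishes at $x_0\ne0$, its blow-ups at $x_0$ are constant in the direction $x_0$, by homogeneity and the Lipschitz bound. Also, a cone which does not depend on $x_n$ is a cone in $\R^{n-1}$: a better competitor, used on a cylinder of length $T$, would gain a multiple of $T$ at a bounded cost at the ends.

\section{The calibration and one-dimensional cones}\label{s3}

\subsection{The excess}
For $y\in K$, let $P_y$ be the orthogonal projection of $X$ onto the span of the $\omega_i$ with $\beta_i\cdot y>0$. Then $W(y)=\tr P_y$ and $P_yy=y$. Also $P_U\nabla U=\nabla U$ a.e., since $\nabla g_i=0$ a.e.\ on $\{g_i=0\}$. Given $F$ and $R$ as in a model, let $Q$ be the orthogonal projection onto $L$, and define
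$$D=\nabla U-P_UR,\qquad m(U)=\tr\big(P_U(1-Q)\big),\qquad E_R=|D|^2+m(U).$$
The function $m$ does not depend on $R$. It vanishes on $F$ and is at least $c$ on $K\setminus F$. Expanding the square, with $A:B=\tr(A^TB)$, we obtain the key identity
\begin{equation}\label{cal}
|\nabla U|^2+W(U)=E_R+2R:\nabla U.
\end{equation}

The integral of $R:\nabla U$ depends only on the boundary values. By \eqref{kkt}, a model satisfies $V=P_V\ell$, so $\nabla V=P_VR$ a.e.\ and its excess $E_R$ is zero. \emph{Hence every model is a minimizer}, which is the first assertion of Theorem \ref{cones}.

In terms of $D$, the first variation becomes a linear equation with a quadratic error.

\begin{lem}\label{var}
Let $U$ be a minimizer and $\ell=Rx+b$. For $\psi\in C^1_c(\Omega;\R^n)$ and $0\le\varphi\in C_c^1(\Omega)$,
\begin{align}
\int D:\nabla(R\psi)&=\int\tfrac12E_R\dv\psi-D:(D\nabla\psi),\label{inner}\\
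\frac d2\int\varphi E_R&\le\int(\ell-U)\cdot D\nabla\varphi+2\int|\ell|\,|\nabla\varphi|\,E_R.\label{cacc}
\end{align}
\end{lem}

\begin{proof}
The deformation $x\mapsto x+t\psi(x)$ and an integration by parts give, respectively,
\begin{gather*}
\int(|\nabla U|^2+W(U))\dv\psi-2\nabla U:(\nabla U\nabla\psi)=0,\\
\int(R:\nabla U)\dv\psi-R:(\nabla U\nabla\psi)=0.
\end{gather*}
Subtract twice the second identity from the first. Since $\nabla U=P_U\nabla U=D+P_UR$ and $D=P_U(\nabla U-R)$,
$$(\nabla U-R):(\nabla U\nabla\psi)=D:(\nabla U\nabla\psi)=D:(D\nabla\psi)+D:(R\nabla\psi),$$
and \eqref{inner} follows.

The variation $(1+t\varphi)U$ gives $\int(\nabla U-R):\nabla(\varphi U)=0$. As $\nabla(\varphi U)=P_U\nabla(\varphi U)$, this says $\int D:\nabla(\varphi U)=0$. Subtract it from \eqref{inner} with $\psi=\varphi R^T\ell$, and use $D:(R-\nabla U)=-|D|^2$:
\begin{multline*}
\int(\ell-U)\cdot D\nabla\varphi=\int\varphi\Big(\frac d2E_R+|D|^2-|DR^T|^2\Big)\\
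+\int\tfrac12E_R\,R^T\ell\cdot\nabla\varphi-(DR^T\ell)\cdot(D\nabla\varphi).
\end{multline*}
Since $|DR^T|\le|D|$, we get \eqref{cacc}.
\end{proof}

\subsection{Cones on the line}
\begin{proof}[Proof of Theorem \ref{cones} a)]
Write $U=ax^++bx^-$ with $a,b\in K$ and, after a reflection, $a\ne0$. On $[0,1]$ the competitor $a(x-t)^+/(1-t)$ has energy $|a|^2/(1-t)+(1-t)W(a)$. Letting $t\downarrow0$ gives $W(a)\le|a|^2$.

Write $a=\sum t_k\hat\omega_k$, with $W(a)$ terms and all $t_k>0$. For one of these $k$, add $h\hat\omega_k$ to $U$, where $h$ is the tent function on $[-1,T]$ with peak $h(0)=1$. The potential increases only on $[-1,0]$, so
$$0\le-2\hat\omega_k\cdot(a+b)+1+T^{-1}+1.$$
Hence $\hat\omega_k\cdot(a+b)\le1$. Because all $\omega_i\cdot\omega_j$ are positive,
$$|a|^2\le a\cdot(a+b)\le\sum t_k\le\Big(W(a)\sum t_k^2\Big)^{1/2}\le W(a)^{1/2}|a|\le|a|^2.$$
Equality holds throughout. The first equality forces $b=0$, the fourth forces $W(a)=1$, and the last gives $|a|=1$.
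\end{proof}

\section{The linearized problem}\label{s4}

Assume \eqref{H} and let $V=\Pi(Rx)$. We use coordinates $x=(x',x'')$ with $x'\in\R^d$ and $x''\in\ker R$, and write $P=P_V$ and $S_i=\Omega_i(V)$ for $i\in I$. The set $S_i$ is a half-space if $d=1$, and a wedge of opening $5\pi/6$ if $d=2$.

For an $L$-valued function $w$, put $w_i=\omega_i\cdot w$. Then $Pw$ and $P\nabla w$ depend only on the restrictions $w_i|_{S_i}$, and $|P\nabla w|^2$ is comparable to $\sum\chi_{S_i}|\nabla w_i|^2$. We identify functions with the same restrictions. The linearized equation is
\begin{equation}\label{lin}
\int_{B_1}P\nabla w:\nabla\psi=0\qquad\text{for all }\psi\in H^1_0(B_1;L).
\end{equation}

\begin{lem}\label{linlem}
Let $w\in H^1(B_1;L)$ solve \eqref{lin}, with $\fint_{B_1}|P\nabla w|^2\le1$. There is a linear map $A:\R^n\to L$ with $|A|\le C$ and $AR^T+RA^T=0$ such that
$$\fint_{B_r}|P(\nabla w-A)|^2\le Cr^{2\alpha_0}\qquad\text{for }r\le\tfrac12.$$
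\end{lem}

\begin{proof}
If $d=1$, the even reflection of $w$ is harmonic, and we take $A=\nabla w(0)$.

Let $d=2$. On $\p B_1$, the form $\int|P\nabla_\theta\phi|^2$ has a discrete spectrum with respect to $\int|P\phi|^2$, by Rellich's theorem. Let $\phi_j$ be an orthonormal eigenbasis, with eigenvalues $\kappa_j(\kappa_j+n-2)$, $\kappa_j\ge0$. Testing \eqref{lin} with $f(r)\phi_j$ gives an Euler equation for each coefficient of $w$, and finite energy leaves
$$w=\sum c_jr^{\kappa_j}\phi_j.$$
The terms are solutions, and they are orthogonal for the energy in every $B_r$. So it suffices to show that a homogeneous solution $v$ of degree $\kappa<1+\alpha_0$ is either constant or of the form $Ax$ with $AR^T+RA^T=0$. The expansion already excludes $\kappa<0$.

Suppose first that $n=2$. Test functions $\varphi\omega_i$ show that $v_i$ is harmonic in $S_i$, with zero normal derivative on the edge that borders $\{V=0\}$. Thus $v_i=a_ir^\kappa\cos(\kappa\theta_i)$, where the angle $\theta_i$ is measured from that edge. The other edge of $S_i$ lies in $S_j$, $j\ne i$, at $\theta_i=5\pi/6$, $\theta_j=\pi/2$. Test functions $\varphi\beta_i$ show that $\beta_i\cdot v=2v_i-v_j$ has zero normal derivative there. As $\theta_1+\theta_2$ is constant, for $\kappa>0$ this means
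$$2a_i\sin\frac{5\pi\kappa}6+a_j\sin\frac{\pi\kappa}2=0,\qquad\{i,j\}=\{1,2\}.$$
For $0<\kappa<2$, a nonzero solution requires
$$\pm\frac12=\frac{\sin(5\pi\kappa/6)}{\sin(\pi\kappa/2)}=t-\frac1{t+1},\qquad t=2\cos\frac{\pi\kappa}3.$$
The right side is strictly monotone in $\kappa$. It equals $\frac12$ at $\kappa=1$ and $-\frac12$ at $\kappa=1+\alpha_0$. For $\kappa=1$ we get $a_1=-a_2$, so $v=Ax$ with $AR^T$ antisymmetric.

Now let $n>2$. By difference quotients and the Caccioppoli inequality, derivatives of solutions in $x''$ are solutions with locally finite energy. Then $\nabla^2_{x''}v$ has negative degree, so it vanishes. Hence $\nabla_{x''}v$ is a planar solution of degree $\kappa-1<1$, and is constant. Therefore $v=v^0(x')+A''x''$, where $A''=0$ unless $\kappa=1$. Since $P$ does not depend on $x''$, $A''x''$ is a solution. So $v^0$ is a planar solution of degree $\kappa$, and the previous case applies.
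\end{proof}

\section{Free boundary regularity near the models}\label{s5}

We assume \eqref{H} and prove Theorem \ref{flat}. The argument is run first for $d=1$ and then for $d=2$. Only Lemma \ref{off} distinguishes the two cases.

For $i\in I$ let $\tau_i=R^T\omega_i$. In $\Omega_i$ we have $P_U\omega_i=\omega_i$, and therefore
\begin{equation}\label{tau}
\nabla s_i=\tau_i+D^T\omega_i,\qquad\p_{\tau_i}g_i=1+\beta_i\cdot D\tau_i\qquad\text{a.e.\ in }\Omega_i.
\end{equation}
Set
$$[U]_G=\sum_{i\in I}\|\nabla s_i-\tau_i\|_{C^\alpha(G\cap\Omega_i)}.$$
If $U$ takes values in $F$ on $G$, then $|D|\le C[U]_G$ a.e.\ in $G$. Our goal is the following estimate.

\begin{prop}\label{est}
Let $V=\Pi\circ\ell$ and $G\Subset\Omega$. There are $\eta,C>0$, depending also on $V,G,\Omega$, such that every minimizer with $|U-V|\le\eta$ in $\Omega$ satisfies
$$U(G)\subset F,\qquad[U]_G\le C\Big(\int_\Omega E_R\Big)^{1/2}.$$
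\end{prop}

By Lemma \ref{comp} and \eqref{cal}, the integral of $E_R$ on a compact subset of $\Omega$ tends to $0$ with $\eta$. So Theorem \ref{flat} follows, after rescaling, from Proposition \ref{est} and the next lemma.

\begin{lem}\label{straight}
Suppose that $|U-\Pi(Rx)|\le\eta$ in $B_1$, $U(B_1)\subset F$ and $[U]_{B_1}\le\sigma$. If $\eta$ and $\sigma$ are small, then $U=\Pi\circ Y$ in $B_{r_0}$, with $r_0=c$ and
$$\|\nabla Y-R\|_{C^\alpha}\le C\sigma,\qquad|Y(0)|\le C(\eta+\sigma).$$
\end{lem}

\begin{proof}
By \eqref{tau}, $\p_\tau g_i\ge\frac12\chi_{\Omega_i}$ for all $\tau$ in a fixed neighborhood of $\tau_i$. So a segment in such a direction which starts in $\Omega_i$ stays in $\Omega_i$. In particular, for a small $r_1$, any $x,y\in\Omega_i\cap B_{r_1}$ are joined in $\Omega_i$ by two segments through $x+C|x-y|\tau_i$. The first order Taylor remainders of $s_i$ on this set are thus at most $C\sigma|x-y|^{1+\alpha}$. Whitney's extension theorem \cite[Ch.~VI]{St} gives $Y:B_{r_1}\to L$ with $\|\nabla Y-R\|_{C^\alpha}\le C\sigma$ and $\omega_i\cdot Y=s_i$ in $\Omega_i\cap B_{r_1}$ for each $i\in I$.

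Let $p_i=r_1\tau_i/(2|\tau_i|)\in S_i$. For $r_0$ and $\eta$ small, $B_{r_0}(p_i)\subset\Omega_i\cap B_{r_1}$. Evaluating at $p_i$ gives the bound on $Y(0)$. The function $f=s_i-\omega_i\cdot Y$ vanishes in $\Omega_i$. Almost everywhere outside $\Omega_i$, the vector $\omega_i$ is not in the range of $P_U$, so
$$\p_{\tau_i}f\le-|(1-P_U)\omega_i|^2+C\sigma<0.$$
Hence $f(x)\ge f(x+p_i)=0$ for $x\in B_{r_0}$. By \eqref{kkt}, $U=\Pi\circ Y$ there.
\end{proof}

\subsection{Away from the spine}
By a covering argument, it suffices to prove Proposition \ref{est} in a small ball around each point $a\in\Omega$.

\begin{lem}\label{off}
Proposition \ref{est} holds if $\overline G$ does not meet the spine.
\end{lem}

\begin{proof}
Let $d=1$ and $I=\{k\}$. If $V=0$ near $a$, then $U=0$ near $a$ by Lemma \ref{nd}. Otherwise $g_k>0$ near $a$. The groups $(u_1,\dots,u_k)$ and $(u_{k+1},\dots,u_N)$, minus their averages, are then small minimizers, and they vanish near $a$ by Lemma \ref{nd}. So $U$ takes values in $F$. The estimate follows from \eqref{tau}, since $s_k$ is harmonic.

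Let $d=2$, and assume Proposition \ref{est} for rank one. If $V(a)=0$, then near $a$ the map $V$ coincides with a model of rank one, whose linear part is $R_1=P_{\omega_i}R$ for some $i$. So $U$ takes values in the edge $\R_+\omega_i$ near $a$. There $E_{R_1}=E_R$, and a second application of the rank one case, in a smaller ball, gives the estimate.

If $V(a)\ne0$, we may assume $a\in S_1$. Near $a$, $s_1$ is harmonic, and it is estimated as before. The pair $(u_2,u_3)$ minus its average is a minimizer of $J_2$. It is close to the model of rank one with gap $(\beta_2\cdot\ell)^+$, and its excess is
$$\tfrac12\chi_{\Omega_2}|\nabla g_2-R^T\beta_2|^2=\tfrac12\chi_{\Omega_2}|D^T\beta_2|^2\le E_R.$$
The rank one case estimates $\nabla g_2-R^T\beta_2$ in $\Omega_2$, and we conclude from $2s_2=s_1+g_2$.
\end{proof}

\subsection{Decay of the excess}
\begin{lem}\label{decay}
There are $\rho,\eta_0>0$, and for each $\eta\in(0,\eta_0]$ there is $\eps_0>0$, with the following property. If $U$ is a minimizer with
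$$|U-\Pi(Rx)|\le\eta\ \text{ in }B_1,\qquad\eps^2:=\fint_{B_1}E_R\le\eps_0^2,$$
then there is a model $\Pi(R'x+b)$, with $|R'-R|\le C\eps$ and $|b|\le C\eta$, such that
\begin{equation}\label{dec}
\fint_{B_{2\rho}}E_{R'}\le2^{-n}\rho^{2\alpha}\eps^2,\qquad|U-\Pi(R'x+b)|\le\eta\rho\ \text{ in }B_{2\rho}.
\end{equation}
\end{lem}

\begin{proof}
We show that the first inequality holds, for a suitable $\rho\le r_0/4$, once $\eta$ and $\eps$ are small. If $\eps=0$, take $R'=R$. Arguing by contradiction, consider minimizers $U_k\to V=\Pi(Rx)$ uniformly in $B_1$, with $0<\eps_k\to0$. We often omit the index $k$ and write $E=E_R$.

Fix $p\in B_{1/2}\cap\bigcap S_i$, and choose $\ell=Rx+b_k$ so that the functions
$$\lambda_i=\omega_i\cdot(U-\ell),\qquad i\in I,$$
vanish at $p$. Then $b_k\to0$, and $\nabla\lambda_i=D^T\omega_i$ in $\Omega_i$. On compact subsets of $S_i\cap B_1$, the functions $\lambda_i/\eps_k$ are eventually harmonic, with bounded Dirichlet integrals. Along a subsequence they converge there in $C^1$ to some $w_i\in H^1(S_i\cap B_1)$. After extension, the $w_i$ define $w\in H^1(B_1;L)$. Put
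$$H_k=P_U(U-\ell)/\eps_k,\qquad G_k=D/\eps_k.$$

\emph{Step 1: convergence off the spine.} On a compact subset of $B_1\setminus\{x'=0\}$, Lemma \ref{off} gives $m(U)=0$ and a uniform bound on $G_k$ for large $k$. By \eqref{tau}, $\p_{\tau_i}g_i\ge\frac12$ in $\Omega_i$ there. So a short segment of fixed length in the direction $\tau_i$, starting in $\Omega_i$, stays in $\Omega_i$ and ends in a fixed compact subset of $S_i\cap B_1$. It follows that $\chi_{\Omega_i}\lambda_i/\eps_k$ is locally bounded off the spine. Since $\chi_{\Omega_i}\to\chi_{S_i}$ in measure,
$$H_k\to Pw,\qquad G_k\to P\nabla w\qquad\text{in }L^2_{loc}(B_1\setminus\{x'=0\}).$$
In particular $G_k\rightharpoonup P\nabla w$ weakly in $L^2(B_1)$. Dividing \eqref{inner} by $\eps_k$ shows that $w$ solves \eqref{lin}.

\emph{Step 2: the height does not concentrate.} Let $\zeta(x'')$ be a cutoff supported in $\{|x''|<1\}$, and let $\xi(x')$ be a cutoff between $\{|x'|\le1\}$ and $\{|x'|<2\}$. For small $\delta$ put
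$$\varphi=\zeta(x'')\xi(x'/\delta),\qquad T_\delta=\{\delta\le|x'|\le2\delta,\ x''\in\operatorname{supp}\zeta\}.$$
In Steps 2 and 3 constants may depend on $\zeta$. For large $k$, $|U|+|\ell|\le C\delta$ on the support of $\varphi$. There, by \eqref{tau},
$$\p_{\tau_i}(g_i\lambda_i^2)\ge\chi_{\Omega_i}\big(\lambda_i^2-C\delta|\lambda_i||D|\big).$$
Multiply by $\varphi$ and integrate by parts, noting that $g_i|\p_{\tau_i}\varphi|\le C\chi_{\Omega_i\cap T_\delta}$. With Young's inequality we get
$$\int_{\Omega_i}\varphi\lambda_i^2\le C\delta^2\eps_k^2+C\int_{\Omega_i\cap T_\delta}\lambda_i^2.$$
On the support of $\varphi$ we also have $|P_U(U-\ell)|^2\le C\sum_{i\in I}\chi_{\Omega_i}\lambda_i^2+C\delta^2m(U)$, by considering separately the cases $U\in F$ and $U\notin F$. By Step 1,
$$\limsup_k\int\varphi|H_k|^2\le C\delta^2+C\int_{T_\delta}|Pw|^2,$$
which tends to $0$ with $\delta$. Hence $H_k\to Pw$ in $L^2_{loc}(B_1)$.

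\emph{Step 3: the excess does not concentrate.} Divide \eqref{cacc} by $\eps_k^2$, with the same $\varphi$. The first term on the right is $-\int H_k\cdot G_k\nabla\varphi$. By Step 2, and by \eqref{lin} with $\psi=\varphi w$, it converges to
$$-\int Pw\cdot(P\nabla w)\nabla\varphi=\int\varphi|P\nabla w|^2.$$
In the second term, $|\ell||\nabla\varphi|\le C\delta+C\chi_{T_\delta}$. Using Step 1 on $T_\delta$, we find
$$\limsup_k\,\eps_k^{-2}\int\varphi E\le C\delta+C\int_{B_1\cap\{|x'|\le2\delta\}}|P\nabla w|^2,$$
which also tends to $0$ with $\delta$. Hence $G_k\to P\nabla w$ in $L^2_{loc}(B_1)$, and $m(U)/\eps_k^2\to0$ in $L^1_{loc}(B_1)$.

\emph{Step 4: tilting the model.} Let $A$ be given by Lemma \ref{linlem}. Since $AR^T+RA^T=0$, there are $R_k=R+\eps_kA+O(\eps_k^2)$ with $R_kR_k^T=\mathrm{id}_L$. By Step 3,
$$\eps_k^{-2}\fint_{B_{2\rho}}E_{R_k}\to\fint_{B_{2\rho}}|P(\nabla w-A)|^2\le C\rho^{2\alpha_0}<2^{-n}\rho^{2\alpha},$$
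provided $\rho$ was fixed small enough. This proves the first inequality in \eqref{dec}.

For the second, fix $\eta$, and suppose that it fails for all $|b|\le C\eta$ along a sequence with $\eps_k\to0$. A locally uniform limit of the $U_k$ has $E_R=0$. By Lemma \ref{straight} with $\sigma=0$, it equals $\Pi(Rx+b)$ in $B_{r_0}$, with $|b|\le C\eta$. Since $R_k\to R$, this is a contradiction.
\end{proof}

\subsection{Iteration}
\begin{proof}[Proof of Proposition \ref{est}]
By Lemma \ref{off}, only points of the spine remain. After rescaling, $a=0$, $\ell=Rx$ and $\Omega=B_1$. Fix a small $\eta$ in Lemma \ref{decay}. We take $U$ so close to $V$ that $|U-V|\le\eta/2$ and that $\eps^2:=\int_{B_{3/4}}E_R$ is small compared with $\eta^2$ and $\eps_0^2$.

Fix $|x''|<\frac18$ and consider the slice $\R^d\times\{x''\}$. Starting from $z_0=(0,x'')$ and $R_0=R$, we construct points $z_j$ in the slice and maps $R_j$ such that, with $\rho_j=\rho^j/2$,
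$$|U-\Pi(R_j(x-z_j))|\le\eta\rho_j\ \text{ in }B_{\rho_j}(z_j),\qquad\fint_{B_{\rho_j}(z_j)}E_{R_j}\le\rho^{2j\alpha}\fint_{B_{\rho_0}(z_0)}E_R.$$
Given $z_j$ and $R_j$, Lemma \ref{decay} provides a new model, with $|R_{j+1}-R_j|\le C\eps\rho_j^\alpha$. Since $R_{j+1}$ is close to $R$, the new spine meets the slice at one point $z_{j+1}$, and $|z_{j+1}-z_j|\le C\eta\rho_j\le\rho_{j+1}$. Thus $B_{\rho_{j+1}}(z_{j+1})\subset B_{2\rho_{j+1}}(z_j)$, and \eqref{dec} completes the step.

The limits $z=\lim z_j$ and $R_z=\lim R_j$ satisfy $|z-z_0|\le C\eta$, $|R_z-R|\le C\eps$ and, for all $r\le\frac14$,
\begin{equation}\label{all}
|U-\Pi(R_z(x-z))|\le C\eta r\ \text{ in }B_r(z),\qquad\fint_{B_r(z)}E_{R_z}\le C\eps^2r^{2\alpha}.
\end{equation}
In particular $U(z)=0$. If $z,\tilde z$ come from two slices, then
\begin{equation}\label{hol}
|R_z-R_{\tilde z}|\le C\eps|z-\tilde z|^\alpha.
\end{equation}
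It suffices to check this when $t=|z-\tilde z|$ is small. By \eqref{all}, $B_t(z)$ contains a ball of radius $ct$ on which $g_i>0$ for all $i\in I$. On that ball $|R_z-R_{\tilde z}|^2\le2E_{R_z}+2E_{R_{\tilde z}}$, and we average.

Now let $x\in B_{1/16}$, let $z=z(x)$ be the point constructed in its slice, and let $r_x=|x-z|$. If $r_x>0$, then $|R_z(x-z)|\ge r_x/2$. By \eqref{all}, Lemma \ref{off} applies to the rescaling of $U$ from $B_{2r_x}(z)$ to $B_1$, with $G=\{|y|<\frac34,\ |R_zy|>\frac18\}$. Its constants do not depend on $R_z$, by rotation invariance. It gives $U(x)\in F$ and
\begin{equation}\label{loc}
|\nabla s_i-R_z^T\omega_i|\le C\eps r_x^\alpha,\qquad[\nabla s_i]_{C^\alpha}\le C\eps\qquad\text{in }\Omega_i\cap B_{r_x/4}(x).
\end{equation}
Hence $U(B_{1/16})\subset F$, and $|\nabla s_i-\tau_i|\le C\eps$ in $\Omega_i\cap B_{1/16}$.

Finally, let $x,y\in\Omega_i\cap B_{1/16}$. If $4|x-y|<\max\{r_x,r_y\}$, the H\"older bound is contained in \eqref{loc}. Otherwise $r_x$, $r_y$ and $|z(x)-z(y)|$ are at most $9|x-y|$, and it follows from \eqref{hol} and the first bound in \eqref{loc}.
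\end{proof}

\begin{cor}\label{one}
If $U$ has a blow-up $(x\cdot\nu)^+\hat\omega_k$ at $x_0$, then $U=v\hat\omega_k$ near $x_0$. Here $v\ge0$ is harmonic in $\{v>0\}$, and $\p\{v>0\}$ is an analytic hypersurface on which $|\nabla v|=1$.
\end{cor}

\begin{proof}
By Theorem \ref{flat}, $U=v\hat\omega_k$, where $v$ is the positive part of a $C^{1,\alpha}$ function with nonvanishing gradient. The slope is $1$ by Theorem \ref{cones} a). The function $v$ minimizes $\int|\nabla v|^2+\chi_{\{v>0\}}$, and $C^{1,\alpha}$ free boundaries of such minimizers are analytic, by \cite{KN} and \cite[Section 8]{AC}.
\end{proof}

\section{Two-dimensional cones for three membranes}\label{s6}

Let $U$ be a nonzero cone with $n=2$ and $N\le3$. Each $s_i$ is subharmonic and one-homogeneous, hence convex. In particular, if $U$ vanishes on a line, it depends on one variable.

At a point $x_0\ne0$ there is at most one block with several membranes, and its blow-ups depend on one variable. By Theorem \ref{cones} a) and Corollary \ref{one}, the free boundaries consist of finitely many rays, and exactly one gap $g_i$ opens across each ray. The rays divide the plane into sectors. The \emph{type} of a sector is the set of $i$ with $g_i>0$ in it. For these $i$, $s_i$ is harmonic and homogeneous, so $U$ is linear in each sector.

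The next lemma is the argument by which \cite{DS} rules out a critical cone with two axes of symmetry.

\begin{lem}\label{sym}
If $U$ is even in $x_1$, then it does not depend on $x_1$.
\end{lem}

\begin{proof}
Given $M$ and $\delta$, take a logarithmic cutoff $\varphi$ with $\varphi=1$ in $B_M$, $|\nabla\varphi|\le\frac12$ and $\int|\nabla\varphi|^2\le\delta$. Define $\tilde U(x+\varphi(x)e_1)=U(x)$. The first variation vanishes and $\nabla U$ is bounded, so $J_N(\tilde U)\le J_N(U)+C\delta$ in a large ball. The two maps $\tilde U(\pm|x_1|,x_2)$ are competitors for $U$, and their energies have average $J_N(\tilde U)$. So each is within $2C\delta$ of the minimum. One of them equals $U(|x_1|-1,x_2)$ in $B_{M-1}$. As $M$ and $\delta$ are arbitrary, this map is a minimizer.

By Lemma \ref{sub}, $s_i(|x_1|-1,x_2)$ is subharmonic, which forces $\p_1s_i(-1,x_2)\ge0$ for a.e.\ $x_2$. By homogeneity $\p_1s_i\ge0$ in $\{x_1<0\}$. Since $s_i$ is convex and even in $x_1$, we conclude that $\p_1s_i=0$.
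\end{proof}

\begin{proof}[Proof of Theorem \ref{cones} b)]
Suppose that $U$ does not depend on one variable only. A sector of type $\{i\}$ between two sectors of type $\emptyset$ would be a half-plane, and $U$ would vanish on a line. So $N=3$, and there is a sector of type $\{1,2\}$, which we call \emph{full}.

On each edge of a full sector, one gap vanishes and the other is positive. The same gap cannot vanish on both edges: they would be opposite, and the other gap is linear. By Corollary \ref{one}, $\nabla g_1/\sqrt2$ and $\nabla g_2/\sqrt2$ are therefore the inner unit normals to the two edges. So $U$ is determined in a full sector by its two labeled edges. If the opening is $\gamma$, then
$$|\nabla U|^2=\tfrac23\big(|\nabla g_1|^2+|\nabla g_2|^2+\nabla g_1\cdot\nabla g_2\big)=\tfrac43(2-\cos\gamma).$$
Across any ray, $|\nabla U|^2$ and $W(U)$ both jump by $1$. Next to a sector of type $\emptyset$ this is Corollary \ref{one}. Next to a full sector it follows from $|\nabla U|^2=\frac32|\nabla s_i|^2+\frac12|\nabla g_j|^2$, $j\neq i$, since $s_i$ is harmonic in $\Omega_i$. Hence
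$$|\nabla U|^2-W(U)\equiv\tfrac23(1-2\cos\gamma),$$
and all full sectors have the same opening.

Consider a sector of type $\{i\}$ between two full sectors. These are mirror images in its bisector, and so are the values of $U$ on them. The gradient $\nabla s_i$ is the same in all three sectors, so it points along the bisector. Thus the opening of the middle sector is twice the angle between $\nabla s_i$ and an edge of the full sector in $\Omega_i$. This angle depends only on $\gamma$.

If no sector has type $\emptyset$, the types repeat in the order $\{1,2\},\{1\},\{1,2\},\{2\}$, and sectors of the same type have the same opening. Then $U$ is symmetric about the bisector of a sector of type $\{1\}$, contradicting Lemma \ref{sym}.

So some sector has type $\emptyset$, and $\gamma=\pi/3$. In a full sector $U$ is then an isometry $Rx$, and $\nabla s_i=R^T\omega_i$ points along its edge in $\Omega_i$. In the adjacent sector of type $\{i\}$ we have $U=P_{\omega_i}Rx$. This sector is not followed by a full one, since its opening would be zero. It therefore ends where $s_i$ vanishes, after a right angle. So $U=\Pi(Rx)$ on a sector of opening $4\pi/3$. In the remaining sector the convex functions $s_i\ge0$ vanish, because they vanish on its edges.
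\end{proof}

\section{The structure of the free boundaries}\label{s7}

Let $d=1$, or $d=2$ and $N\le3$. Denote by $\Sigma_d(U)$ the set of points of $\p\{U\ne0\}$ at which no blow-up depends on at most $d$ variables. By Theorem \ref{cones}, at every other point of $\p\{U\neq0\}$ some blow-up is a model to which Theorem \ref{flat} applies.

\begin{lem}\label{fed}
The set $\Sigma_d(U)$ is closed, has Hausdorff dimension at most $n-d-1$, and is empty if $n\le d$.
\end{lem}

\begin{proof}
The last assertion is clear, so let $n>d$. Suppose that $U_k\to U$ locally uniformly and $x_k\to x$, with $x_k\in\Sigma_d(U_k)$. We claim that $x\in\Sigma_d(U)$. By Lemma \ref{nd}, $x\in\p\{U\ne0\}$. If $x\notin\Sigma_d(U)$, Theorem \ref{flat} gives $U_k=\Pi\circ Y_k$ in a fixed ball around $x$, for large $k$. The blow-ups of $U_k$ at $x_k$ then depend on at most $d$ variables, a contradiction. In particular $\Sigma_d(U)$ is closed.

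We conclude by Federer's argument \cite{F}. Suppose $\cH^s(\Sigma_d(U))>0$ for some $s>n-d-1$. At $\cH^s$-a.e.\ point, this set has positive upper density for the Hausdorff content $\cH^s_\infty$. By the claim, a suitable blow-up at such a point is a cone with $\cH^s(\Sigma_d)>0$. As long as the subspace along which the cone is constant has dimension less than $s$, we can repeat this at a point outside that subspace and gain one more direction. We end with a cone of at most $d$ variables for which $\Sigma_d\ne\emptyset$. This is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{part}]
Let $\Sigma$ be the set of points $x_0$ which belong to $\Sigma_1$ of some block at $x_0$. Lemma \ref{fed}, applied to each group of consecutive membranes in the open set where it is separated from the others, gives $\dim\Sigma\le n-2$.

Near $x_0\notin\Sigma$, each block either vanishes or has the form $v\hat\omega$ of Corollary \ref{one}, where $\omega$ is one of the generators for that block. So $\Sigma$ is closed. Outside it, each block has at most one free boundary, which is analytic.

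Near a point of $\Gamma_i\setminus\Sigma$, the function $s_i-|\omega|v$ is a combination of averages of blocks, so it is harmonic. Thus $\mu_i=|\omega|\,\cH^{n-1}|_{\Gamma_i}$ there, with $|\omega|^2\ge\frac12$. Since $\cH^{n-1}(\Sigma)=0$, \eqref{mean} gives
$$\cH^{n-1}(\Gamma_i\cap B_{1/2})\le\sqrt2\,\mu_i(B_{1/2})\le C.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma'$ be the set of points $x_0$ which belong to $\Sigma_2$ of some block at $x_0$. Lemma \ref{fed} bounds its dimension, and Theorem \ref{cones} gives the decomposition. The sets $Reg(\Gamma_i)$ are described by Corollary \ref{one}.

Near a point of $Reg(\Gamma_1\cap\Gamma_2)$, Theorem \ref{flat} gives $U=\Pi\circ Y$, where $Y$ is a $C^{1,\alpha}$ submersion into the plane $X$. So $\Gamma_1\cap\Gamma_2=Y^{-1}(0)$, and each $\Gamma_i$ is the preimage of two rays. At $z\in Y^{-1}(0)$ the blow-up is $\Pi(\nabla Y(z)x)$. This is a cone of two variables with two free boundaries, hence a rotation of $V_0$. So $z$ is a regular intersection point, and the angles at $z$ are those of $V_0$. The other nearby free boundary points have blow-ups of rank one. It follows that $\Sigma'$ is closed.

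It remains to bound the measure of $Z(U)=\Gamma_1\cap\Gamma_2$. We claim that, for a minimizer in $B_{20}$, the set $Z(U)\cap\overline B_1$ is covered by a set of $\cH^{n-2}$ measure at most $C$ and finitely many balls, centered in $\overline B_1$, whose radii satisfy $r_j\le\frac12$ and $\sum r_j^{n-2}\le\frac12$.

Otherwise, let $U_k$ violate the claim with $C=k$. Each $U_k$ vanishes somewhere in $\overline B_1$, so Lemma \ref{sub} bounds the $U_k$ in $B_3$. A subsequence converges in $B_2$ to a minimizer $U$. The compact set $\Sigma_2(U)\cap\overline B_1$ is $\cH^{n-2}$-null, and we cover it by such balls. Every other point of $\overline B_1$ has a neighborhood in which, for large $k$, $Z(U_k)$ is empty or lies in a $1$-Lipschitz graph of codimension two. This follows from uniform convergence if $U\neq0$ at the point, from Lemma \ref{nd} if $U=0$ near it, and from Theorem \ref{flat} otherwise. Finitely many of these neighborhoods suffice, a contradiction.

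Applying the claim repeatedly inside the balls gives
$$\cH^{n-2}(Z(U)\cap\overline B_1)\le C\sum_{j\ge0}2^{-j}.$$
The bound in $B_{1/2}$ follows by rescaling and covering.
\end{proof}

\end{document}
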